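\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\begin{document}

\title[Conformal fillings and the $n$-Laplacian]{Extremal conformal
fillings and Calder\'on's problem for the $n$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Euclidean domains are rigid in the anisotropic
Calder\'on problem for the $n$-Laplacian, in every dimension $n$.  The
unknown is a compact oriented $n$-manifold with a measurable conformal
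structure, which need not be continuous or close to a flat one.  If
the $n$ coordinate functions have the same boundary energies as they
have for a domain $\Omega\subset\R^n$, then the manifold is
conformally equivalent to $\overline\Omega$ by a homeomorphism fixing
the boundary.  This is the case of equality in an optimal filling
inequality.  The distortion may be unbounded, subject to an
integrability condition which we show to be sharp.  The same $n$
measurements control all other boundary energies, with the optimal
H\"older exponent $1/2$ and with a constant depending only on
$\Omega$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction, questions, and first results}
\label{intro}

Calder\'on's problem asks for the recovery of a medium from electrical
measurements on its boundary.  If the medium may be rough and
anisotropic, then even its comparison with empty space is a problem.
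It has two parts:
\begin{enumerate}
\item
Can a medium which is not flat give the same measurements as a
Euclidean domain?
\item
If it cannot, how many measurements tell the two apart, and what is
the effect of an error in them?
\end{enumerate}
In the plane, the first question is answered by the following result
of~\cite{ALP1}.

\begin{theorem}[K. Astala, M. Lassas, L. P\"aiv\"arinta]
\label{alp}
Two bounded, measurable, uniformly elliptic anisotropic conductivities
on a disk with the same Dirichlet-to-Neumann map differ by a
quasiconformal change of variables fixing the boundary.
\end{theorem}

In dimension $n\geq3$ the linear equation is not conformally
invariant.  According to recent preprints, uniqueness for it holds for
smooth metrics~\cite{OA1}, and fails for bounded measurable
conductivities in dimension three~\cite{OA2}.  The equation that
remains conformally invariant is the $n$-Laplace equation
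\begin{equation}
\label{nlap}
\dv_g\left(|du|_g^{n-2}\nabla^g u\right)=0 .
\end{equation}
The inverse problem for equations of $p$-Laplace type was introduced
by M.~Salo and X.~Zhong~\cite{SZ}, who asked for interior uniqueness
and stability.  We answer questions 1 and 2 for
equation~\eqref{nlap}.

Let $n\geq2$.  We fix a bounded connected open set
$\Omega\subset\R^n$ with smooth boundary, of volume $|\Omega|$, and
write $g_0$ for the Euclidean metric.  A {\em filling\/} of
$\partial\Omega$ is a pair $(M,g)$.  Here $M$ is a compact connected
oriented smooth $n$-manifold whose boundary is identified with
$\partial\Omega$ by an orientation-preserving diffeomorphism, and $g$
is a measurable field of inner products on $TM$.  We call $g$ {\em
uniformly elliptic\/} if it lies between two smooth metrics.  For
$f\in C^\infty(\partial\Omega)$, put
\begin{equation}
\label{energy}
\begin{aligned}
\En_g(u)&=\int_M |du|_g^n\,d\vol_g,\\
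E_g(f)&=\inf\left\{\En_g(u) : u\in W^{1,1}(M),\
u|_{\partial M}=f\right\}.
\end{aligned}
\end{equation}
Both quantities depend only on the conformal class of $g$.  We write
$E_0$ for the boundary energy of $(\overline\Omega,g_0)$, so that
$E_0(x_i)=|\Omega|$ for each coordinate function $x_i$.

For uniformly elliptic $g$, the Dirichlet-to-Neumann map $\Lambda_g$
of \eqref{nlap} is the derivative of $\frac1nE_g$, and
$E_g(f)=\langle\Lambda_gf,f\rangle$.  Thus $\Lambda_g$ and $E_g$ carry
the same information.

\begin{theorem}
\label{main}
Every uniformly elliptic filling $(M,g)$ of $\partial\Omega$ satisfies
\begin{equation}
\label{ineq}
\frac1n\sum_{i=1}^nE_g(x_i)\geq|\Omega| .
\end{equation}
Equality holds if and only if there is a quasiconformal homeomorphism
$F:M\to\overline\Omega$, equal to the identity on the boundary, such
that $F^*g_0$ is conformal to $g$ almost everywhere.  The existence of
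such an $F$ is also equivalent to $\Lambda_g=\Lambda_{g_0}$.
\end{theorem}

\begin{theorem}
\label{mainstab}
Let $\delta$ be the difference between the two sides of \eqref{ineq}.
Then
\[
|E_g(f)-E_0(f)|\leq C\,(\delta^{1/2}+\delta)\,
\|f\|^n_{C^2(\partial\Omega)}
\]
for all $f\in C^\infty(\partial\Omega)$.  The constant $C$ depends on
$\Omega$ alone, and not on $M$ or on the ellipticity of $g$.
\end{theorem}

In these theorems one of the two media is a Euclidean domain.  We do
not prove uniqueness for two arbitrary conformal classes.

Section~\ref{dist} introduces a class of metrics of unbounded
distortion.  In Section~\ref{thms} we state our results for this
class and compare them with earlier work.  Section~\ref{norms} states
the three propositions on which the proofs rest.
Sections~\ref{minim} and~\ref{stokes} supply the analysis of functions
and maps of finite energy.  The propositions are proved in
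Sections~\ref{constr}--\ref{small}, and the theorems in
Sections~\ref{proofs} and~\ref{largep}.  Section~\ref{examples}
contains the examples showing sharpness.

\section{Distortion when the metric is only measurable}
\label{dist}

Let $(M,g)$ be a filling, and choose a smooth metric $g_*$ on $M$.
Except in Section~\ref{largep}, only the conformal class of $g$
matters, and we normalize $g$ by $d\vol_g=d\vol_{g_*}$.  Integrals
over $M$ are taken with respect to this measure.

Let $\mu(x)\geq1$ be the largest eigenvalue of $g$ with respect to
$g_*$.  The {\em distortion\/} of $g$ is the function $K=\mu^{n/2}$.
The product of the eigenvalues is 1, so every covector $\xi$ satisfies
\begin{equation}
\label{compare}
|\xi|_{g_*}^n\leq K\,|\xi|_g^n,\qquad
|\xi|_g^n\leq K^{n-1}|\xi|^n_{g_*}.
\end{equation}

\begin{definition}
\label{adm}
A {\em gauge\/} is a smooth function $\Psi:[0,\infty)\to[0,\infty)$
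such that $\Psi(0)=0$, $\Psi'>0$, and $t\Psi'(t)$ increases to
infinity.  It is {\em divergent\/} if
\begin{equation}
\label{div}
\int_1^\infty\frac{\Psi'(t)}{t}\,dt=\infty .
\end{equation}
A filling is {\em admissible\/} if $\exp\Psi(K)\in L^1(M)$ for some
divergent gauge~$\Psi$.
\end{definition}

\begin{remark}
\label{admrem}
If $\Psi$ is a divergent gauge, then so is $\Psi(t/C)$ for every
$C>0$.  Hence admissibility does not depend on $g_*$.  Every gauge
satisfies $\Psi(t)/\log t\to\infty$, so an admissible distortion lies
in $L^s$ for all $s<\infty$.  The gauges $\Psi(t)=\varepsilon t$ are
divergent.  In particular, bounded distortion and exponentially
integrable distortion are admissible.
\end{remark}

\begin{definition}
\label{equiv}
A {\em conformal equivalence\/} of $(M,g)$ with $\Omega$ is a
homeomorphism $F:M\to\overline\Omega$ of class $W^{1,1}$, equal to the
identity on the boundary, such that $F^*g_0=\rho g$ almost everywhere
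for a positive function~$\rho$.
\end{definition}

If $K$ is bounded, a conformal equivalence is quasiconformal.

\section{The theorems}
\label{thms}

By a {\em decomposition of the identity\/} we mean unit vectors
$\theta_1,\ldots,\theta_N\in\R^n$ and positive numbers
$\lambda_1,\ldots,\lambda_N$ such that
\begin{equation}
\label{decomp}
\sum_{i=1}^N\lambda_i\,\theta_i\otimes\theta_i=\id .
\end{equation}
Taking traces gives $\sum\lambda_i=n$.  The basic example is an
orthonormal basis with all $\lambda_i=1$.  We write $\ell_\theta$ for
the linear function $\langle\theta,x\rangle$, and put
\begin{equation}
\label{delta}
\delta=\frac1n\sum_{i=1}^N\lambda_iE_g(\ell_{\theta_i})-|\Omega| .
\end{equation}
Theorems~\ref{main} and~\ref{mainstab} are special cases of the next
two statements.

\begin{theorem}
\label{general}
Let $(M,g)$ be an admissible filling, and fix a decomposition of the
identity.  Then $\delta\geq0$, and the following are equivalent:
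\begin{enumerate}
\item
$\delta\leq0$;
\item
$E_g(f)=E_0(f)$ for all $f\in C^\infty(\partial\Omega)$;
\item
there is a conformal equivalence of $(M,g)$ with $\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{stab}
Under the same hypotheses, every $f\in C^\infty(\partial\Omega)$
satisfies
\begin{equation}
\label{stabineq}
|E_g(f)-E_0(f)|\leq C_\Omega\,(\delta^{1/2}+\delta)\,
\|f\|^n_{C^2(\partial\Omega)} .
\end{equation}
\end{theorem}

The linear boundary values also detect an unknown constant metric.
Let $\omega_n$ be the volume of the Euclidean unit ball.

\begin{corollary}
\label{ellipsoid}
For an admissible filling, the set
\[
\mathcal B_g=\left\{\theta\in\R^n : E_g(\ell_\theta)\leq|\Omega|\right\}
\]
is contained in an ellipsoid of volume at most $\omega_n$.  The least
volume of such an ellipsoid equals $\omega_n$ if and only if $(M,g)$
is conformally equivalent to $\Omega$ equipped with some constant
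metric.
\end{corollary}

For $p>n$, define $E^{(p)}_g$ as in \eqref{energy}, with $|du|_g^p$ in
place of $|du|_g^n$.  This energy depends on the conformal factor.

\begin{theorem}
\label{pn}
Let $n<p<\infty$, and let $(M,g)$ be a uniformly elliptic filling with
$E_g^{(p)}(x_i)\leq|\Omega|$ for $i=1,\ldots,n$.  Then
$\vol(M,g)\geq|\Omega|$.  Equality holds if and only if there is a
conformal equivalence $F$ with $F^*g_0=g$.
\end{theorem}

\begin{proposition}
\label{sharp}
Let $\Omega$ be the unit ball, and use the standard basis in
\eqref{delta}.
\begin{enumerate}
\item
For every gauge $\Psi$ that is not divergent, there is a metric on
$\overline\Omega$ with $\exp\Psi(K)\in L^1$ and $\delta<0$.
\item
If $n\geq3$, there is a smooth metric with $E_g\neq E_0$ for which the
solutions of \eqref{nlap} with boundary values $x_1,\ldots,x_{n-1}$
have Euclidean Cauchy data.
\item
The exponent $1/2$ in \eqref{stabineq} cannot be increased.
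\end{enumerate}
\end{proposition}

\begin{remark}
Theorem~\ref{general} has no analogue for the linear equation when
$n\geq3$.  A suitably coated ball responds to every linear boundary
value exactly as the homogeneous ball does~\cite{HS}.
\end{remark}

Earlier work on the $p$-Laplace inverse problem in dimension $n\geq3$
mostly concerns a scalar weight on a known Euclidean background.
Boundary determination is due to~\cite{SZ}.  Uniqueness under
ordering, analyticity or smallness hypotheses was obtained in
\cite{GKS,CF,LL}.  It was recently proved for all smooth weights
in~\cite{QXZZ}, where an independent preprint of Colbrook is also
cited.  Surfaces are treated in~\cite{CF,Surf}.  A different
conformally invariant problem, that for the conformal Laplacian, is
solved in~\cite{LLS} for locally conformally real-analytic manifolds.

The uniqueness proofs of \cite{CF,LL,QXZZ} linearize the equation at a
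solution without critical points, and this requires regular
coefficients.  Our argument uses neither linearization nor unique
continuation.  We know of no earlier global uniqueness theorem in
dimension $n\geq3$ that allows an arbitrary bounded measurable
conformal structure.  For $n=2$, condition \eqref{div} appears in the
study of degenerate conductivities in~\cite{ALP2}.

Inequality \eqref{ineq} is a relative of the cube inequalities of
Besicovitch and Derrick~\cite{De}.  That solutions of a Beltrami
system minimize the associated conformal energy is classical,
see~\cite{IM}.  The construction in Section~\ref{constr} is that of
D.~Burago and S.~Ivanov~\cite{BI1,BI2}.  Its combination with
$L^n$-minimizers and Jensen's inequality, as well as the use of larger
exponents to force constant norm, comes from the work of Bangert,
Croke, Ivanov and Katz on systolic inequalities~\cite{BCIK}.

\section{Filling maps and their excess}
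\label{norms}

From here until the end of Section~\ref{proofs}, the filling $(M,g)$
is admissible.  A map $U\in W^{1,1}(M,\R^k)$ has {\em finite energy\/}
if $\En_g(U^j)<\infty$ for each component $U^j$.  A {\em filling
map\/} is a map $F:M\to\R^n$ of finite energy whose trace on
$\partial M=\partial\Omega$ is the identity.

Let $\sigma_1\geq\cdots\geq\sigma_n$ be the singular values of $dF$
with respect to $g$ and~$g_0$.  Define functions $q_F$ and $J_F$ on
$M$ by
\[
q_F=\Bigl(\frac1n\sum_j\sigma_j^2\Bigr)^{n/2},\qquad
F^*(dy_1\wedge\cdots\wedge dy_n)=J_F\,d\vol_g .
\]
Then $J_F\leq|J_F|=\sigma_1\cdots\sigma_n\leq q_F$.

\begin{definition}
The {\em excess\/} of a filling map $F$ is the number
\[
\exc(F)=\int_M(q_F-J_F)\geq0 .
\]
\end{definition}

We will see in Corollary~\ref{degree} that $\int_MJ_F=|\Omega|$.  The
first proposition turns the measurements into a map.  The other two
show what can be read off from its excess.

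\begin{proposition}
\label{P1}
For every decomposition of the identity there is a filling map $F$
with $\exc(F)\leq\delta$.
\end{proposition}

\begin{proposition}
\label{P2}
The filling maps of zero excess are exactly the conformal
equivalences of $(M,g)$ with $\Omega$.
\end{proposition}

\begin{proposition}
\label{P3}
If there is a filling map of excess $\tau$, then
\[
|E_g(f)-E_0(f)|\leq C_\Omega\,(\tau^{1/2}+\tau)
\]
for every $f\in C^\infty(\partial\Omega)$ with $\|f\|_{C^2}\leq1$.
\end{proposition}

For Corollary~\ref{ellipsoid} we also need John's
theorem~\cite{Jo}, in the following form.

\begin{lemma}
\label{john}
Let $\mathcal B\subset\R^n$ be a symmetric convex body.  Suppose that
the ellipsoid of least volume containing $\mathcal B$ is the ball of
radius $R$ about the origin.  Then there is a decomposition of the
identity such that $R\theta_i\in\partial\mathcal B$ for all $i$.
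\end{lemma}

\section{Existence of minimizers with given boundary values}
\label{minim}

\begin{lemma}
\label{exist}
For every $f\in C^\infty(\partial\Omega)$, the infimum $E_g(f)$ is
finite and is attained by a unique function $u_f$.  Moreover,
$|u_f|\leq\max|f|$.
\end{lemma}

\begin{proof}
By \eqref{compare} and Remark~\ref{admrem}, a smooth extension of $f$
has finite energy.  Fix $s\in(1,n)$.  By \eqref{compare} and
H\"older's inequality,
\[
\int_M|du|_{g_*}^s\leq
\Bigl(\int_MK^{s/(n-s)}\Bigr)^{1-s/n}\En_g(u)^{s/n}.
\]
A minimizing sequence is therefore bounded in $W^{1,s}(M)$.  A
subsequence converges weakly to a function $u_f$ with trace $f$.

The functional $\En_g$ is convex, and it is lower semicontinuous on
$W^{1,s}$ by Fatou's lemma.  Hence it is weakly lower semicontinuous,
and $u_f$ is a minimizer.  Uniqueness follows from the strict
convexity of $\xi\mapsto|\xi|_g^n$.  Truncation at the levels
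$\pm\max|f|$ preserves the trace and does not increase the energy,
which gives the last assertion.
\end{proof}

\section{Stokes' formula for maps of finite energy}
\label{stokes}

Choose an open ball $B\subset\R^n$ containing $\overline\Omega$, and
let
\[
M^+=M\cup_{\partial\Omega}(\overline B\setminus\Omega).
\]
This is a compact connected oriented smooth manifold with boundary
$\partial B$.  Extend $g_*$ smoothly to $M^+$, and extend the
conformal class of $g$ by that of~$g_0$.  The distortion is bounded on
the added part, so $\exp\Psi(K)\in L^1(M^+)$.

\begin{lemma}
\label{stokeslemma}
Let $U:M\to\R^k$ have finite energy, and let $U_0:\R^n\to\R^k$ be a
smooth map whose restriction to $\partial\Omega$ is the trace of $U$.
Let $\Theta$ be a smooth closed $n$-form on $\R^k$ with bounded
coefficients.  Then $U^*\Theta$ is integrable, and
\[
\int_MU^*\Theta=\int_\Omega U_0^*\Theta .
\]
\end{lemma}

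For bounded $K$ we have $U\in W^{1,n}$, and the lemma follows by
smooth approximation.  In general we use Lipschitz truncation, a
standard tool in the study of Jacobians below the natural exponent,
cf.~\cite{IM,KZ}.

\begin{proof}
Extend $U$ by $U_0$ to a map in $W^{1,1}(M^+,\R^k)$.  Put
\[
h=|dU|_{g_*},\qquad q=\sum_j|dU^j|^n_g,\qquad
m(\lambda)=\lambda^{n-1}\int_{\{h>\lambda\}}h .
\]
Then $q\in L^1(M^+)$ and $|U^*\Theta|\leq Cq$.  By \eqref{compare} we
have $h^n\leq CKq$.  We claim that
\begin{equation}
\label{liminf}
\liminf_{\lambda\to\infty}m(\lambda)=0 .
\end{equation}

Define $\kappa(\lambda)=\Psi^{-1}(n\log\lambda)$.  Its logarithmic
derivative $d\log\kappa/d\log\lambda$ equals
$n/(\kappa\Psi'(\kappa))$, which tends to zero.  So there is a
$\lambda_0$ such that on $[\lambda_0,\infty)$ we have $\kappa\geq1$
and the function $\lambda^{1/2}/\kappa(\lambda)$ is increasing.  By
Fubini's theorem,
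\[
\int_{\lambda_0}^\infty\frac{m(\lambda)}{\lambda\kappa(\lambda)}\,d\lambda
=\int_{\{h>\lambda_0\}}h\int_{\lambda_0}^h
\frac{\lambda^{n-2}}{\kappa(\lambda)}\,d\lambda
\leq2\int_{\{h>\lambda_0\}}\frac{h^n}{\kappa(h)} .
\]
Where $K\leq\kappa(h)$, the last integrand is at most $h^n/K\leq Cq$.
Where $K>\kappa(h)$, it is at most $h^n\leq\exp\Psi(K)$.  Thus the
integral is finite.  On the other hand, the substitution
$t=\kappa(\lambda)$ and condition \eqref{div} give
\[
\int_{\lambda_0}^\infty\frac{d\lambda}{\lambda\kappa(\lambda)}
=\frac1n\int_{\kappa(\lambda_0)}^\infty\frac{\Psi'(t)}{t}\,dt=\infty .
\]
This proves \eqref{liminf}.

Let $A_\lambda\subset M^+$ be the set where the Hardy--Littlewood
maximal function of $h$ exceeds $2\lambda$.  We have
\[
\lambda\vol(A_\lambda)\leq C\int_{\{h>\lambda\}}h ,
\]
and there is a $C\lambda$-Lipschitz map $U_\lambda$ such that
$U_\lambda=U$ and $dU_\lambda=dU$ almost everywhere outside
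$A_\lambda$, see \cite[Section~6.6.3]{EG}.  Since $h$ is integrable,
and bounded near $\partial B$, the set $A_\lambda$ misses a fixed
neighborhood of $\partial B$ for all large $\lambda$.  In that
neighborhood $U_\lambda=U_0$.  The form $\Theta$ is exact, so Stokes'
theorem for Lipschitz maps gives
$\int_{M^+}U_\lambda^*\Theta=\int_BU_0^*\Theta$.  Therefore
\[
\Bigl|\int_{M^+}U^*\Theta-\int_BU_0^*\Theta\Bigr|
\leq C\lambda^n\vol(A_\lambda)+C\int_{A_\lambda}q
\leq Cm(\lambda)+C\int_{A_\lambda}q .
\]
By \eqref{liminf}, the right-hand side tends to zero along a sequence
$\lambda\to\infty$.  Subtracting the integral over $B\setminus\Omega$
completes the proof.
\end{proof}

\begin{corollary}
\label{degree}
For every filling map $F$ and every bounded Borel function $\psi$ on
$\R^n$, we have
\begin{equation}
\label{deg}
\int_M(\psi\circ F)\,J_F=\int_\Omega\psi .
\end{equation}
In particular, $\exc(F)=\int_Mq_F-|\Omega|$.
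\end{corollary}

\begin{proof}
For $\psi\in C_c^\infty(\R^n)$, apply Lemma~\ref{stokeslemma} with
$U=F$, $U_0=\id$ and $\Theta=\psi\,dy_1\wedge\cdots\wedge dy_n$.  Each
side of \eqref{deg} is the integral of $\psi$ against a finite signed
measure on $\R^n$.  The two measures agree on test functions, so they
are equal.
\end{proof}

\section{The Burago--Ivanov construction with boundary values}
\label{constr}

Fix a decomposition of the identity.  By \eqref{decomp}, the linear
map
\[
L:\R^n\to\R^N,\qquad
L(y)=\bigl(\lambda_1^{1/2}\ell_{\theta_1}(y),\ldots,
\lambda_N^{1/2}\ell_{\theta_N}(y)\bigr),
\]
satisfies $L^*L=\id$.  Thus $L$ is an isometric embedding, and its
adjoint $L^*$ has norm 1.  Let $u_i$ be the minimizer of
Lemma~\ref{exist} with boundary value $\ell_{\theta_i}$, and define
\begin{equation}
\label{Fdef}
F=L^*\circ\bigl(\lambda_1^{1/2}u_1,\ldots,\lambda_N^{1/2}u_N\bigr)
=\sum_{i=1}^N\lambda_iu_i\theta_i .
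\end{equation}
The trace of $F$ is $L^*L=\id$, so $F$ is a filling map.  For the
standard basis it is simply $(u_1,\ldots,u_n)$.

\begin{proof}[Proof of Proposition~\ref{P1}]
Since $L^*$ has norm 1, the singular values of $dF$ satisfy
$\sum_j\sigma_j^2\leq\sum_i\lambda_i|du_i|_g^2$.  The weights
$\lambda_i/n$ add up to 1, and $t\mapsto t^{n/2}$ is convex.  Hence
\begin{equation}
\label{jensen}
q_F\leq\Bigl(\sum_i\frac{\lambda_i}{n}|du_i|_g^2\Bigr)^{n/2}
\leq\sum_i\frac{\lambda_i}{n}|du_i|_g^n .
\end{equation}
Integration gives $\int_Mq_F\leq|\Omega|+\delta$.  By
Corollary~\ref{degree}, this says that $\exc(F)\leq\delta$.
\end{proof}

\section{Proof of Proposition~\ref{P2}}
\label{zero}

We use three published results.  In each of them $D\subset\R^n$ is a
domain and $F\in W^{1,1}_{\rm loc}(D,\R^n)$, with Jacobian $J$.

\begin{enumerate}
\item[(A)]
Suppose that $J\in L^1_{\rm loc}$ and $|DF|^n\leq K'J$ almost
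everywhere, where $\exp\Psi(K')\in L^1_{\rm loc}$ for a divergent
gauge $\Psi$.  Then $F$ has a continuous representative.  It is either
constant or open and discrete, and it maps null sets to null
sets~\cite{KKMOZ}.
\item[(B)]
Let $N(A,y)$ be the number of preimages of $y$ in a measurable set
$A\subset D$.  Then $\int_A|J|\leq\int_{\R^n}N(A,y)\,dy$, with equality
if $F$ maps null sets to null sets~\cite{Ha}.
\item[(C)]
Suppose that $F$ is continuous and injective, $J\in L^1_{\rm loc}$,
and $|DF|^n\leq K'J$ almost everywhere with
$K'\in L^{1/(n-1)}_{\rm loc}$.  Then $J>0$ almost
everywhere~\cite{KM}.
\end{enumerate}
For bounded $K'$, statements (A) and (C) are classical facts about
quasiregular maps, see~\cite{IM}.

Let $F$ be a filling map of zero excess, and extend it to $M^+$ by the
identity.  Then $q_F=J_F$ almost everywhere.  So $J_F\geq0$ and all
the singular values of $dF$ are equal, that is,
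\begin{equation}
\label{belt}
F^*g_0=J_F^{2/n}\,g .
\end{equation}
It follows that the operator norm of $dF$ with respect to $g_*$ is
$(KJ_F)^{1/n}$.  In an oriented coordinate ball we therefore have
$|DF|^n\leq CKJ$, and (A) applies by Remark~\ref{admrem}.

Thus $F$ is continuous on the interior $X$ of $M^+$, and on each
coordinate ball it is constant or open and discrete.  The set of
points near which $F$ is constant is then both open and closed in $X$.
It is not all of $X$, and $X$ is connected, so it is empty.  Hence $F$
is an open map on $X$.

By (B) and Corollary~\ref{degree}, every Borel set $Y\subset\R^n$
satisfies
\[
\int_YN(X,y)\,dy=\int_{F^{-1}(Y)}J_F=|Y\cap B| .
\]
So almost every point of $B$ has exactly one preimage in $X$, and
almost every point outside $B$ has none.  If two distinct points of
$X$ had the same image, then by openness every point of some nonempty
open set would have two preimages.  Therefore $F$ is injective on $X$.

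The open set $F(X)$ has no part of positive measure outside $B$, so it
lies in $B$.  The points of $B\setminus\Omega$ are their own
preimages, and hence $F(M)\subset\overline\Omega$.  Since $F(M)$ is
compact and contains almost every point of $\Omega$, it equals
$\overline\Omega$.  Thus $F:M\to\overline\Omega$ is a continuous
bijection of compact spaces, and so a homeomorphism.  By (C) we have
$J_F>0$ almost everywhere.  Now \eqref{belt} shows that $F$ is a
conformal equivalence.

Conversely, let $F$ be a conformal equivalence.  Then $q_F=|J_F|$, and
(B) gives $\int_Mq_F\leq|\Omega|$.  So $F$ is a filling map, and its
excess is zero by Corollary~\ref{degree}.  \qed

\section{Proof of Proposition~\ref{P3}}
\label{small}

Let $F$ be a filling map of excess $\tau$.  In this section $C$
denotes constants depending only on $\Omega$.

\begin{lemma}
\label{sigma}
We have $\int_M(\sigma_1^n-J_F)\leq\eta$, where
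\[
\eta=n^{n/2+1}\sqrt{\tau(|\Omega|+\tau)}+\tau .
\]
Consequently, every bounded Borel function $\psi\geq0$ on $\R^n$
satisfies
\begin{equation}
\label{transfer}
\int_M(\psi\circ F)\,\sigma_1^n\leq\int_\Omega\psi+\eta\sup\psi .
\end{equation}
Furthermore,
\begin{equation}
\label{outside}
\int_{\{F\notin\Omega\}}|J_F|\leq\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the arithmetic and the geometric mean of
$\sigma_1^2,\ldots,\sigma_n^2$, so that $q_F=a^{n/2}$ and
$|J_F|=b^{n/2}$.  If we replace both $\sigma_1^2$ and $\sigma_n^2$ by
$\sigma_1\sigma_n$, then $b$ is unchanged and $a$ drops by
$(\sigma_1-\sigma_n)^2/n$.  Hence $a-b\geq(\sigma_1-\sigma_n)^2/n$,
and
\[
q_F-|J_F|\geq a^{n/2-1}(a-b)\geq
\tfrac1n\,a^{n/2-1}(\sigma_1-\sigma_n)^2 .
\]
Since $\sigma_1^2\leq na$, we also have
\[
\sigma_1^n-|J_F|\leq\sigma_1^n-\sigma_n^n\leq
n(na)^{(n-1)/2}(\sigma_1-\sigma_n).
\]
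Combining the two estimates yields
\[
\sigma_1^n-J_F\leq n^{n/2+1}\sqrt{q_F(q_F-J_F)}+(q_F-J_F).
\]
We integrate, using the Cauchy--Schwarz inequality and
$\int_Mq_F=|\Omega|+\tau$.  This proves the first assertion.  As
$\sigma_1^n-J_F\geq0$, inequality \eqref{transfer} follows from it and
from \eqref{deg}.

Finally, \eqref{deg} with $\psi$ the indicator function of $\Omega$
gives $\int_{\{F\in\Omega\}}|J_F|\geq|\Omega|$.  Since
$\int_M|J_F|\leq|\Omega|+\tau$, we obtain \eqref{outside}.
\end{proof}

Let $\|f\|_{C^2}\leq1$, and let $w$ be the Euclidean $n$-harmonic
function on $\Omega$ with boundary value $f$.  By Lieberman's boundary
regularity theorem~\cite{Li}, we have $w\in C^1(\overline\Omega)$ and
$\|w\|_{C^1}\leq C$.  Extend $w$ to a compactly supported $C^1$
function on $\R^n$ with $|\nabla w|\leq C$.

The function $w\circ F$ has trace $f$, and
$|d(w\circ F)|_g\leq\sigma_1\,|\nabla w|\circ F$.  By
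\eqref{transfer},
\begin{equation}
\label{upper}
E_g(f)\leq\En_g(w\circ F)\leq E_0(f)+C\eta .
\end{equation}

For the opposite bound we transport the flux instead of the
potential.  Let $Z=|\nabla w|^{n-2}\nabla w$ on $\overline\Omega$.
This field is continuous and weakly divergence free in $\Omega$, so
\[
\int_\Omega\langle Z,\nabla\varphi\rangle
=\int_{\partial\Omega}\varphi\,\langle Z,\nu\rangle\,dS
\]
for smooth $\varphi$, where $\nu$ is the outward normal.  The image of
$F$ need not lie in $\overline\Omega$, so we have to extend $Z$.

Write the points of an outer collar as $z+t\nu(z)$, with
$z\in\partial\Omega$ and $0<t<t_0$, and write the volume element there
as $A(z,t)\,dS\,dt$.  Let $\beta$ be a smooth function equal to 1 near
$0$ and to 0 near $t_0$.  In the collar, put
\[
Z=\frac{\beta(t)\,\langle Z(z),\nu(z)\rangle}{A(z,t)}\;\nu(z),
\]
and put $Z=0$ beyond it.  The normal components match along
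$\partial\Omega$.  So the distributional divergence of $Z$ on $\R^n$
is the function equal to $\beta'(t)\langle Z(z),\nu(z)\rangle/A(z,t)$
in the collar and to zero elsewhere.  It is bounded, and it vanishes
in a neighborhood of $\overline\Omega$.

For small $\varepsilon$, the mollified fields $Z_\varepsilon$
therefore satisfy
\[
|Z_\varepsilon|\leq C,\qquad|\dv Z_\varepsilon|\leq C,\qquad
\dv Z_\varepsilon=0\ \text{ on }\overline\Omega ,
\]
and $Z_\varepsilon\to Z$ pointwise in $\Omega$.  Let
$\alpha_\varepsilon$ be the $(n-1)$-form obtained by contracting the
Euclidean volume form with $Z_\varepsilon$.

Let $v=u_f$ be the minimizer of Lemma~\ref{exist}, so that $|v|\leq1$.
Choose a smooth compactly supported function $\chi$ on $\R$ with
$\chi(s)=s$ for $|s|\leq1$.  We apply Lemma~\ref{stokeslemma} to the
map $U=(v,F)$ and the form $\Theta=d(\chi(s)\alpha_\varepsilon)$ on
$\R\times\R^n$, taking $U_0=(w_0,\id)$ for a smooth extension $w_0$ of
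$f$.  This gives
\[
\int_Mdv\wedge F^*\alpha_\varepsilon
+\int_Mv\,\bigl((\dv Z_\varepsilon)\circ F\bigr)J_F
=\int_{\partial\Omega}f\alpha_\varepsilon
=\int_\Omega\langle\nabla w,Z_\varepsilon\rangle .
\]
By \eqref{outside}, the second integral on the left is at most $C\tau$
in absolute value.  For the first one, let $n'=n/(n-1)$.  Young's
inequality gives
\[
|dv\wedge F^*\alpha_\varepsilon|_g
\leq|dv|_g\,\sigma_1^{n-1}\,|Z_\varepsilon|\circ F
\leq\frac1n|dv|^n_g+\frac1{n'}\,\sigma_1^n\,|Z_\varepsilon|^{n'}\!\circ F .
\]
Using \eqref{transfer}, we arrive at
\[
\int_\Omega\langle\nabla w,Z_\varepsilon\rangle\leq
\frac1nE_g(f)+\frac1{n'}\int_\Omega|Z_\varepsilon|^{n'}+C(\eta+\tau).
\]
As $\varepsilon\to0$, both integrals over $\Omega$ tend to
$\int_\Omega|\nabla w|^n=E_0(f)$.  Hence
\begin{equation}
\label{lower}
E_0(f)\leq E_g(f)+C(\eta+\tau).
\end{equation}
Since $\eta\leq C(\tau^{1/2}+\tau)$, inequalities \eqref{upper} and
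\eqref{lower} prove the proposition.  \qed

\section{Proof of Theorems~\ref{general} and~\ref{stab} and
Corollary~\ref{ellipsoid}}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{general}]
By Proposition~\ref{P1}, there is a filling map $F$ with
$0\leq\exc(F)\leq\delta$.  So $\delta\geq0$.  If (1) holds, then
$\exc(F)=0$, and Proposition~\ref{P2} gives (3).

If (3) holds, then by Proposition~\ref{P2} there is a filling map of
zero excess.  Proposition~\ref{P3} and the homogeneity of the energies
give (2).

Finally, $E_0(\ell_\theta)=|\Omega|$ for every unit vector $\theta$.
Hence (2) implies $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Both sides of \eqref{stabineq} are homogeneous of degree $n$ in $f$.
Apply Proposition~\ref{P3} to the map given by Proposition~\ref{P1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ellipsoid}]
Put $\|\theta\|=(E_g(\ell_\theta)/|\Omega|)^{1/n}$.  This is a
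seminorm, since competitors in \eqref{energy} can be added and scaled.
If $\|\theta\|=0$, then the minimizer with boundary value
$\ell_\theta$ is constant, and so $\theta=0$.  Thus $\|\;\|$ is a norm
with unit ball $\mathcal B_g$.

A linear change of coordinates of determinant 1 in $\R^n$ preserves
$|\Omega|$, and acts on $\mathcal B_g$ by a linear map of determinant
1.  After such a change, we may assume that the smallest ellipsoid
containing $\mathcal B_g$ is a ball of radius $R$.  For the
decomposition of Lemma~\ref{john} we have $\|\theta_i\|=1/R$, and
hence
\[
\delta=(R^{-n}-1)\,|\Omega| .
\]
By Theorem~\ref{general}, $R\leq1$.  If $R=1$, then $(M,g)$ is
conformally equivalent to $\Omega$ with the Euclidean metric of the
new coordinates.

Conversely, suppose that $(M,g)$ is equivalent to $\Omega$ with a
constant metric.  In suitable coordinates of the above kind, this
metric is a multiple of $g_0$.  By Theorem~\ref{general},
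$\mathcal B_g$ is then the unit ball.
\end{proof}

\section{Case $p>n$ and proof of Theorem~\ref{pn}}
\label{largep}

Here $g$ is not normalized, and integrals are taken with respect to
$d\vol_g$.  Let $V=\vol(M,g)$.  Let $u_i\in W^{1,p}(M)$ attain
$E_g^{(p)}(x_i)$, and let $F=(u_1,\ldots,u_n)$.  This is a filling
map.  The pointwise inequality \eqref{jensen} holds for it with
$\lambda_i=1$.  Together with H\"older's inequality, this gives
\[
\begin{aligned}
|\Omega|+\exc(F)&\leq\frac1n\sum_i\int_M|du_i|^n_g\\
&\leq\frac1n\sum_iV^{1-n/p}\Bigl(\int_M|du_i|^p_g\Bigr)^{n/p}
\leq V^{1-n/p}|\Omega|^{n/p}.
\end{aligned}
\]
Hence $V\geq|\Omega|$.

If $V=|\Omega|$, then $\exc(F)=0$ and every step is an equality.  By
Proposition~\ref{P2}, $F$ is a conformal equivalence, say with
$F^*g_0=\rho g$.  Equality in H\"older's inequality makes each
$|du_i|_g$ constant almost everywhere.  The constant is 1, because
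$\int_M|du_i|_g^p=|\Omega|=V$.  Therefore $\rho=1$.

Conversely, if $F$ is a conformal equivalence with $F^*g_0=g$, then
$V=\int_Mq_F=|\Omega|$ by Proposition~\ref{P2} and
Corollary~\ref{degree}.  \qed

\section{Proof of Proposition~\ref{sharp}}
\label{examples}

\begin{proof}[Proof of part (1)]
We use a radial map that opens a cavity, as in \cite{ALP2,KKMOZ}.  For
$0<r\leq1$, put
\[
k(r)=\Psi^{-1}\bigl(\Psi(1)-\log r\bigr),\qquad
\rho(r)=\exp\Bigl(-\int_r^1\frac{ds}{s\,k(s)}\Bigr).
\]
The substitution $t=k(s)$ shows that
\[
\int_0^1\frac{ds}{s\,k(s)}=\int_1^\infty\frac{\Psi'(t)}{t}\,dt<\infty .
\]
So $\rho_0=\rho(0+)$ is positive.  The map $F(x)=\rho(|x|)\,x/|x|$ is
a diffeomorphism from the punctured ball onto the annulus
$\rho_0<|y|\leq1$.  It stretches by $\rho/r$ in the tangential
directions and by $\rho/(rk)$ in the radial one.  In particular, it is
bounded, $|DF|\leq1/r$, and $F\in W^{1,1}(\Omega)$.

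Let $g=F^*g_0$.  Its distortion with respect to $g_0$ is $K=k(|x|)$,
so $\exp\Psi(K)=e^{\Psi(1)}/|x|$ is integrable.  Using the components
of $F$ as competitors, we get
\[
E_g(x_i)\leq\En_g(F^i)=(1-\rho_0^n)\,|\Omega|<|\Omega| .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (2)]
Choose a nonzero $\varphi\in C_c^\infty(\Omega)$ such that
$b=1+\partial_n\varphi$ is positive.  Let the inverse matrix
$(g^{jk})$ agree with the identity matrix except for the entries
\[
g^{11}=b^{2/n},\qquad
g^{1n}=g^{n1}=-b^{(2-n)/n}\,\partial_1\varphi,\qquad
g^{nn}=\frac{1+(g^{1n})^2}{g^{11}} .
\]
Then $\det g=1$, and $g=g_0$ near the boundary.  The flux
$|dx_1|_g^{n-2}\nabla^gx_1$ equals
\[
(1+\partial_n\varphi,\,0,\ldots,0,\,-\partial_1\varphi),
\]
which is divergence free.  For $1<j<n$, the flux of $x_j$ is the
$j$-th basis vector.  So $x_1,\ldots,x_{n-1}$ solve \eqref{nlap} and
have Euclidean Cauchy data.

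Suppose that $E_g=E_0$.  Then the map \eqref{Fdef} for the standard
basis has zero excess, so it is conformal.  Its first two components
are $x_1$ and~$x_2$.  Hence $|dx_1|_g=|dx_2|_g$, that is, $b\equiv1$.
This forces $\varphi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (3)]
Fix $y\notin\overline\Omega$.  The function $w=\log|x-y|$ is
$n$-harmonic near $\overline\Omega$; let $f$ be its boundary value.
The function
\[
T=|\nabla w|^{n-2}\bigl((\partial_1w)^2-(\partial_2w)^2\bigr)
\]
is not constant on $\Omega$.  So there is a
$\varphi\in C_c^\infty(\Omega)$ with $\int\varphi=0$ and
$\int\varphi T<0$.  For small $t>0$, let $g_t$ be the metric whose
inverse is the diagonal matrix with entries
$e^{t\varphi},e^{-t\varphi},1,\ldots,1$.

Using $x_i$ itself as a competitor, we find
$E_{g_t}(x_i)\leq|\Omega|+O(t^2)$ for every $i$.  In view of
\eqref{ineq}, each of the $n$ measurements differs from $|\Omega|$ by
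$O(t^2)$, and $\delta=O(t^2)$.  On the other hand,
\[
E_{g_t}(f)\leq\En_{g_t}(w)=E_0(f)+\frac{nt}{2}\int_\Omega\varphi T+O(t^2).
\]
Thus $|E_{g_t}(f)-E_0(f)|\geq ct$ for some $c>0$ and all small $t$.
This rules out every exponent greater than $1/2$.
\end{proof}

\end{document}
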